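\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\supp}{supp}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\title{\Large\textbf{Optimal strong rates for SDEs with fractional noise\\ and drift in the full Besov scale}}
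\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $d$-dimensional SDEs with additive fractional noise of Hurst parameter $H<1/2$ and drift in $\B_{p,\infty}^{\gamma+d/p}$, $p\in[1,\infty]$. Set $\rho=\frac12+H\gamma+\min(\frac{Hd}{p},\frac{Hd}{2},\frac12)$. Whenever $H<\rho<H+\frac12$, a tamed Euler scheme has strong error $O(h^\rho)$, with a logarithmic factor only if $2Hd=p\vee2$, and no method using the same values of the noise has a better order. This range goes beyond the condition $\gamma\geq1-1/(2H)$ and, if $2Hd\ge p\vee 2$, down to the scaling threshold. For $Hd<1$ and compactly supported drifts we also prove a converse: the best rate determines the $L^2$-Besov regularity of the drift. Skew fractional Brownian motion has exact order $(1-Hd)/2$ for all $H<1/(d+2)$.
\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 60H10, 65C30, 60G22, 60H50.

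\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H<1/2$. We ask how well finitely many values of $B$ determine the solution of
\begin{equation}\label{sde}
X_t=x_0+\int_0^tb(X_s)\,ds+B_t,\qquad t\in[0,1],
\end{equation}
when $b$ only belongs to a Besov space $\B_p^\beta:=\B^\beta_{p,\infty}(\R^d,\R^d)$. Catellier and Gubinelli \cite{CG} proved strong well-posedness for $b\in\B^\gamma_\infty$ with $\gamma>1-1/(2H)$; see also \cite{GG}. For $b\in L^p$, weak solutions exist in the whole subcritical range $Hd/p<1-H$ \cite{BLMy}. Butkovsky, L\^e and Matsuda \cite{BLMa} recently obtained strong well-posedness there under further conditions, among them $p\geq2Hd$.

Much is known about the numerical problem for Brownian noise. Sobolev regularity of a bounded drift speeds up the Euler scheme \cite{DGL}, integrable drifts can be handled by taming \cite{LL}, and sharp lower bounds are available in dimension one \cite{MY,EMY1,EMY2}. For the fBm, Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} obtained the rate $1/2+H\gamma-\eps$ for $\gamma$-H\"older drifts, $\gamma\in[0,1]$. Rates without the loss $\eps$ appear in \cite{SLWW} for $H>1/2$.

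Our starting point is the work of Gouden\`ege, Haress and Richard \cite{GHR}, which to our knowledge contains the best strong rates in the literature for distributional drifts and $H<1/2$. They study tamed Euler schemes
\begin{equation}\label{scheme}
X^h_t=x_0+\int_0^tb^h(X^h_{r_h})\,dr+B_t,\qquad r_h=h\lfloor r/h\rfloor,
\end{equation}
where $b^h$ is a smooth approximation of $b$. For $b\in\B_\infty^\gamma$ with $1-1/(2H)<\gamma<0$, their rate is $\frac1{2(1-\gamma)}-\eps$. In the limit case, where $\gamma=1-1/(2H)$ and $b\in\B_p^{\gamma+d/p}$ with $p<\infty$, it is $He^{-\mathbf M}-\eps$ for a non-explicit constant $\mathbf M$.

\medskip

First, we find the optimal rate for every integrability index. For $b\in\B_p^{\gamma+d/p}$, put
\begin{equation}\label{rho}
\rho=\frac12+H\gamma+\min\Big(\frac{Hd}p,\frac{Hd}2,\frac12\Big).
\end{equation}
Suppose that $H<\rho<H+1/2$ and that $b$ is mollified at the scale $h^H$ by a kernel of sufficiently high order. Then, for all $m<\infty$,
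\begin{equation}\label{introrate}
\Big\|\sup_{t\in[0,1]}|X_t-X^h_t|\Big\|_{L^m(\Omega)}\leq Ch^\rho,
\end{equation}
with an extra factor $\sqrt{\log(e/h)}$ if $2Hd=p\vee2$ (Theorem~\ref{thmain}). The last term in \eqref{rho} improves both the rate and the range of drifts. In particular, the limit case of \cite{GHR} is no longer a boundary case, and its rate is explicit and larger than $H$.

Second, no method based on the same values of $B$ has a better order than $\rho$ on this class (Theorem~\ref{thlower}).

Third, if $Hd<1$ and $b$ has compact support, the rate $1/2+H\beta$, with $1-1/(2H)<\beta<1$, can be achieved if and only if $b\in\B_2^\beta$ (Theorem~\ref{thinverse}). The scheme \eqref{scheme} thus achieves every such rate that is possible for the individual drift.

\medskip

We linearise the error equation and read it as a Young equation, as in \cite{Le20,GG}. The closest argument is that of \cite{BLMa}, which combines variation norms, Sobolev bounds on the drift and Girsanov's theorem for convex combinations of solutions. The condition $p\ge2Hd$ serves there to verify Novikov's criterion. We do not need that criterion, because we change measure only until the Cameron--Martin norm of the drift reaches a given level. The resulting bounds in probability are iterated along stopping times, in the spirit of the John--Nirenberg inequality \cite{Le22} and of the greedy partitions of \cite{CLL}. This transfers to the scheme every estimate for the fBm whose $L^m$ norms grow like $m^2$. The role of $L^2$ regularity in the quadrature of occupation functionals was observed by Altmeyer \cite{Alt}. For the lower bounds, we borrow from \cite{MY,EMY1,EMY2} the resampling of the noise between grid points, the Fourier computation on one step and the use of Weierstrass functions. The reduction of the SDE to a quadrature problem is done here through the scheme itself.

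\paragraph{Organisation of the paper.} Section~\ref{secframe} contains the setting and the statements. In Section~\ref{secconv} the upper bound is deduced from three propositions, whose proofs occupy Section~\ref{secreg}. Section~\ref{seclower} deals with lower bounds and Section~\ref{secex} with examples. A martingale estimate and a Gr\"onwall-type lemma are proven in the appendices.

\section{Framework and results}\label{secframe}

\subsection{Notations and definitions}

We fix $H\in(0,1/2)$, $d\geq1$ and $x_0\in\R^d$.
\begin{itemize}
\item The norms of $L^m(\Omega)$ and $L^p(\R^d)$ are $\|\cdot\|_{L^m}$ and $\|\cdot\|_p$. For a random vector, $\var$ is the trace of the covariance.
\item A function is called \emph{smooth} if it is bounded with bounded derivatives of all orders. For smooth $f$, the solution of \eqref{sde} with drift $f$ is $X^f$.
\item $G_t$ is the convolution with the Gaussian density of covariance $t\,\Id$.
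\item $[y]_{v,I}$ is the $v$-variation seminorm of a path $y$ on $I$, and $[y]_v=[y]_{v,[0,1]}$. If $y_0=0$, then $\sup|y|\leq[y]_v$.
\end{itemize}

\paragraph{The noise.} Our results concern functionals of $(B_t)_{t\in[0,1]}$, so we may choose the representation
\[
B_t=c_H\int_{-\infty}^t\big((t-s)^{H-\frac12}-(-s)_+^{H-\frac12}\big)\,dW_s,
\]
where $W$ is a two-sided Brownian motion with augmented filtration $(\F_t)$. We write $\EE^u,\PP^u$ for conditioning on $\F_u$. For $0\le u\leq t$, the variable $B_t-\EE^uB_t$ is independent of $\F_u$ and has covariance $\varsigma(t-u)\Id$, where $\varsigma(t)=c_H^2t^{2H}/(2H)\leq t^{2H}$.

Stopping times take values in $[0,1]$. After an integration by parts, the integral over $[0,t]$ above is a linear functional of the path of $W$. Splitting this path at a stopping time $\sigma$ gives
\begin{equation}\label{split}
B_t=\psi_t+V_{(t-\sigma)_+},\qquad V_r=c_H\int_0^r(r-s)^{H-\frac12}\,dW_{\sigma+s},
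\end{equation}
where the path $\psi$ is $\F_\sigma$-measurable and $V$ is independent of $\F_\sigma$.

\paragraph{Besov spaces.} Let $(\Delta_j)_{j\geq-1}$ be the dyadic blocks of \cite[Section 2.2]{BCD}. For $j\geq0$, the spectrum of $\Delta_jf$ lies in $\{\frac342^j\leq|\zeta|\leq\frac832^j\}$. We set $\|f\|_{\B_p^\beta}=\sup_j2^{j\beta}\|\Delta_jf\|_p$. The time scale attached to $\Delta_j$ is
\[
\tau_j=2^{-(j+1)/H}\in(0,1].
\]

\paragraph{The scheme.} Fix an integer $M\geq1$ and a Schwartz function $\phi$ with $\int\phi=1$ and $\int y^\alpha\phi(y)\,dy=0$ for $0<|\alpha|<M$. For $h\in(0,1]$, $X^h$ is defined by \eqref{scheme} with
\[
b^h=\phi_h*b,\qquad\phi_h=h^{-Hd}\phi(h^{-H}\cdot).
\]
We put $\nu=\min(HM,\frac12+H)$. For instance, $b^h=b-(\Id-G_{h^{2H}})^kb$ is a finite combination of Gaussian mollifications with $M=2k$.

The next definition is that of \cite{GHR}, with $\B_p$ in place of $\B_\infty$.

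\begin{definition}
An \emph{approximating sequence} of $b\in\B^\beta_p$ is a sequence $(f_k)$ of smooth functions which is bounded in $\B_p^\beta$ and converges to $b$ in $\B_p^{\beta'}$ for all $\beta'<\beta$. A \emph{strong solution} of \eqref{sde} is a continuous process $X$, adapted to the augmented filtration of $B$, such that for every approximating sequence $\int_0^\cdot f_k(X_r)\,dr\to X-x_0-B$ uniformly in probability.
\end{definition}

\subsection{Strong existence}

Our standing assumption is
\begin{equation}\label{H}
p\in[1,\infty],\qquad b\in\B_p^{\gamma+d/p},\qquad\rho>H,\tag{H}
\end{equation}
with $\rho$ given by \eqref{rho}.

\begin{proposition}\label{propexist}
Assume \eqref{H}. There is a strong solution $X$ of \eqref{sde} such that $\|\sup_t|X_t-X_t^{f_k}|\|_{L^m}\to0$ for every approximating sequence $(f_k)$ and every $m<\infty$.
\end{proposition}

\begin{remark}
From now on $X$ is this solution. Taking $f_k=G_{1/k}b$ shows that it does not depend on the pair $(p,\gamma)$ used in \eqref{H}. In the range of \cite{GHR} it is the solution considered there: let $h\to0$ and then $k\to\infty$ in \cite[Theorem 2.5]{GHR}.
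\end{remark}

\subsection{Main results}

Let $a=Hd/(p\vee2)$. For $\tau\in(0,1]$, define
\[
w_\tau(r)=(r\vee\tau)^{-a},\qquad
\vartheta(\tau)=\tau^{\frac12}\|w_\tau\|_{L^2(0,1)}\asymp
\begin{cases}\tau^{1/2}&\text{if }a<1/2,\\ (\tau\log(e/\tau))^{1/2}&\text{if }a=1/2,\\ \tau^{1-a}&\text{if }a>1/2.\end{cases}
\]
The error is controlled by the following modulus of the drift:
\begin{equation}\label{omega}
\omega_b(h)=\sum_{j\geq-1}\Big(1\wedge\frac h{\tau_j}\Big)^{\nu}\vartheta(\tau_j)\,\|\Delta_jb\|_{p\vee2}.
\end{equation}

\begin{theorem}\label{thmain}
Assume \eqref{H}, and let $v>2$ and $m\in[2,\infty)$. There is a constant $C$, depending only on $H,d,p,\gamma,\phi,v,m$ and an upper bound on $\|b\|_{\B_p^{\gamma+d/p}}$, such that the following holds for all $h\in(0,1]$.
\begin{enumerate}
\item[(a)] \underline{General bound}: $\ \|[X-X^h]_v\|_{L^m}\leq C\,\omega_b(h)$.
\item[(b)] \underline{Rate of convergence}: if $\rho<\nu$, then
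\[
\big\|[X-X^h]_v\big\|_{L^m}\leq
\begin{cases}C\,h^\rho&\text{if }a\neq1/2,\\ C\,h^\rho\sqrt{\log(e/h)}&\text{if }a=1/2.\end{cases}
\]
\end{enumerate}
\end{theorem}

To state the lower bounds, let
\[
e_n=\inf\EE\big|X_1-\Psi(B_{s_1},\dots,B_{s_n})\big|,
\]
where the infimum runs over all deterministic $s_1,\dots,s_n\in[0,1]$ and all Borel maps $\Psi$, which may depend on $b$. Let $e_n^{\rm eq}\geq e_n$ be the same infimum with $s_i=i/n$.

\begin{theorem}\label{thlower}
Let $p\in[1,\infty]$ and $\gamma\in\R$ be such that $H<\rho<H+1/2$.
\begin{enumerate}
\item[(a)] \underline{Equidistant points}: there is a compactly supported $b\in\B_p^{\gamma+d/p}$ such that, for $x_0=0$, $\liminf_nn^\rho e_n^{\rm eq}>0$.
\item[(b)] \underline{Arbitrary points}: if $a<1/2$, then $\liminf_nn^\rho e_n>0$ for every $x_0$ and every compactly supported $b\in\B_p^{\gamma+d/p}$ such that
\begin{equation}\label{nondeg}
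\liminf_{j\to\infty}\tau_j^{\frac12-\rho}\|\Delta_jb\|_2>0.
\end{equation}
Such drifts exist.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thinverse}
Let $Hd<1$ and $HM\geq1/2+H$. Let $b$ have compact support and belong to $\B_2^{\beta_0}$ for some $\beta_0>1-1/(2H)$. For every $x_0$ and every $\beta\in(1-1/(2H),1)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $b\in\B_2^\beta$;
\item[(ii)] $\|\sup_t|X_t-X^h_t|\|_{L^m}=O(h^{1/2+H\beta})$ for all $m<\infty$;
\item[(iii)] $e_n=O(n^{-1/2-H\beta})$.
\end{enumerate}
\end{theorem}

\subsection{Discussion on the results}

\paragraph{Comparison of the rates.} For $1-1/(2H)<\gamma<0$ one has $1/2+H\gamma>\frac1{2(1-\gamma)}$. Hence Theorem~\ref{thmain} improves the rate of \cite{GHR} in the whole range of their main theorem; see Table~\ref{tab}. We mollify at a finer scale than \cite{GHR}, and the vanishing moments of $\phi$ keep the bias $h^{HM}$ of the low frequencies below $h^\rho$. The error is measured in variation rather than in the H\"older seminorm of \cite{GHR}. Both control $\sup_t\|X_t-X_t^h\|_{L^m}$.

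\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
\textit{Drift}&\textit{Rate in \cite{GHR}}&\textit{Rate here}\\\hline
$\B^\gamma_\infty$, $1-\frac1{2H}<\gamma<0$&$\frac1{2(1-\gamma)}-\eps$&$\frac12+H\gamma$\\\hline
$\B_p^{\gamma+d/p}$, $\gamma=1-\frac1{2H}$, $p<\infty$&$He^{-\mathbf M}-\eps$&$H+\min(a,\frac12)$\\\hline
finite measure&$\frac1{2d+2}-\eps$, for $H<\frac1{2d+2}$&$\frac{1-Hd}2$, for $H<\frac1{d+2}$\\\hline
$L^p$, $2\le p<\infty$&$\frac p{2p+2d}-\eps$, for $\frac{Hd}p<\frac12-H$&$\min(\frac12,1-\frac{Hd}p)$, for $\frac{Hd}p<1-H$\\\hline
\end{tabular}
\caption{Strong rates, for $HM\ge 1/2+H$. Logarithmic factors occur in the second row if $a\geq1/2$ and in the last row if $a=1/2$.}\label{tab}
\end{table}

\paragraph{The range of parameters.} Condition $\rho>H$ means that
\[
\gamma+\frac d{p\vee2}>1-\frac1{2H}\qquad\text{and}\qquad\gamma>1-\frac1H.
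\]
The second inequality is subcriticality under scaling. The first is the Catellier--Gubinelli condition with regularity measured in $L^{p\vee2}$ instead of $L^\infty$. Below the Catellier--Gubinelli threshold, Hess-Childs and Rowan \cite{HR} have constructed unstable equations with time-dependent drifts in dimension two.

We do not treat $\rho\leq H$, adaptive sampling of the noise, or uniqueness among all weak solutions. For $a=1/2$, the upper and lower bounds as stated differ by $\sqrt{\log n}$.

\section{Convergence of the tamed Euler scheme}\label{secconv}

For $p<2$ we have $\B_p^{\gamma+d/p}\hookrightarrow\B_2^{\gamma+d/2}$, with the same $\rho$ and $a$. We may therefore assume $p\geq2$. Put $\beta=\gamma+d/p$, so that $a=Hd/p$ and $\rho=\frac12+H\beta-(a-\frac12)_+$. Fix
\[
\eps=\min\Big(\frac{\rho-H}3,\frac14\Big),\qquad q=\Big(\frac12+\eps\Big)^{-1}\in(1,2).
\]
Since $[\cdot]_v$ decreases with $v$, we may also assume $1/q+1/v>1$. Let $\Lambda\geq\|b\|_{\B_p^\beta}$. Constants $c,C$ depend only on $H,d,p,\gamma,\phi,v,\Lambda$, and $C_m$ may also depend on $m$.

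With $a'=\min(a,\frac12-\eps)$ we have $w_\tau(r)\leq r^{-a'}\tau^{a'-a}$. Hence
\begin{equation}\label{wbound}
\tau^{\frac12+H\beta}\|w_\tau\|_{L^2(0,\delta)}\leq C\tau^{\rho-\eps}\delta^\eps\leq C\tau^{H+2\eps}\delta^\eps,\qquad\tau,\delta\in(0,1].
\end{equation}
We use the two norms
\begin{equation}\label{norms}
\|f\|_\vartheta=\sum_j\vartheta(\tau_j)\|\Delta_jf\|_p\leq C\|f\|_{\B_p^{\beta-1}},\qquad
\|f\|_*=\sum_j\tau_j^{\eps-H\beta}\|\Delta_jf\|_p\leq C\|f\|_{\B_p^\beta}.
\end{equation}

\paragraph{Organisation of the proof.} The following three propositions are proven in Section~\ref{secreg}. The first involves the fBm alone.

\begin{proposition}\label{propquad}
We have $\|b-b^h\|_\vartheta\leq C\omega_b(h)$. For all $m\geq2$ and smooth $f$,
\begin{align}
\Big\|\Big[\int_0^\cdot f(x_0+B_r)\,dr\Big]_v\Big\|_{L^m}&\leq Cm^2\|f\|_\vartheta,\label{quad1}\\
\Big\|\Big[\int_0^\cdot b^h(x_0+B_r)-b^h(x_0+B_{r_h})\,dr\Big]_v\Big\|_{L^m}&\leq Cm^2\omega_b(h).\label{quad2}
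\end{align}
\end{proposition}

Let $\cY$ be the family formed by the schemes $X^h$, $h\in(0,1]$, and the solutions $X^f$ with $f$ smooth and $\|f\|_{\B_p^\beta}\leq\Lambda$. The second proposition compares their laws with that of $x_0+B$.

\begin{proposition}\label{proptransfer}
\begin{enumerate}
\item[(a)] Let $\Phi\geq0$ be a Borel functional on $\mathcal C([0,1],\R^d)$ with $\|\Phi(x_0+B)\|_{L^m}\leq\Gamma m^2$ for all $m\geq2$. Then $\|\Phi(Y)\|_{L^m}\leq C_m\Gamma$ for all $Y\in\cY$ and $m\geq2$.
\item[(b)] For every $\eta>0$ there is $\eta'>0$, depending only on $\eta$ and the parameters above, such that for all $h$ and all Borel sets $E$ of paths, $\PP(X^h\in E)\leq\eta'$ implies $\PP(x_0+B\in E)\leq\eta$.
\end{enumerate}
\end{proposition}

The third controls the linearised equation.

\begin{proposition}\label{proplin}
Let $Y,Y'\in\cY$, let $f\in\B_p^\beta$ be smooth, and set
\[
A_t=A_t(f;Y,Y')=\int_0^t\int_0^1\nabla f\big(\theta Y_r+(1-\theta)Y'_r\big)\,d\theta\,dr.
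\]
Then $\EE[A]_q\leq C\|f\|_*$. If $\|f\|_{\B_p^\beta}\leq\Lambda$, there is a random variable $D$, with $\|D\|_{L^m}\leq C_m$ for all $m$, such that for all Lipschitz paths $\cE,R$ starting from $0$,
\[
\cE=\int_0^\cdot dA_r\,\cE_r+R\quad\Longrightarrow\quad[\cE]_v\leq D\,[R]_v.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{propexist}}

Let $f,f'$ be smooth with $\B_p^\beta$ norms at most $\Lambda$. By \eqref{quad1} and Proposition~\ref{proptransfer}(a),
\begin{equation}\label{remainder}
\Big\|\Big[\int_0^\cdot(f-f')(X^{f'}_r)\,dr\Big]_v\Big\|_{L^m}\leq C_m\|f-f'\|_\vartheta.
\end{equation}
The difference $\cE=X^f-X^{f'}$ solves the linear equation of Proposition~\ref{proplin}, with $A=A(f;X^f,X^{f'})$ and $R$ the integral in \eqref{remainder}. The Cauchy--Schwarz inequality gives $\|[X^f-X^{f'}]_v\|_{L^m}\leq C_m\|f-f'\|_\vartheta$.

Let $(f_k)$ be an approximating sequence, and enlarge $\Lambda$ so that it bounds its norms. By \eqref{norms}, $\|f_k-b\|_\vartheta\to0$. So $X^{f_k}$ converges uniformly, in every $L^m$, to a continuous adapted process $X$. Interlacing two sequences shows that $X$ does not depend on the sequence. Finally, take $f=f_k$ and $f'=f_l$ in \eqref{remainder}, and let $l\to\infty$. This yields
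\[
\Big\|\sup_t\Big|\int_0^tf_k(X_r)\,dr-(X_t-x_0-B_t)\Big|\Big\|_{L^m}\leq C_m\|f_k-b\|_\vartheta,
\]
so $X$ is a strong solution.\qed

\subsection{Proof of Theorem \ref{thmain}}

Let $f$ be smooth with $\|f\|_{\B_p^\beta}\le\Lambda$. Then $\cE=X^f-X^h$ satisfies
\begin{equation}\label{erroreq}
\cE=\int_0^\cdot dA_r(f;X^f,X^h)\,\cE_r+R(X^h),\qquad R_t(y)=\int_0^tf(y_r)-b^h(y_{r_h})\,dr.
\end{equation}
Write the last integrand as $(f-b^h)(y_r)+(b^h(y_r)-b^h(y_{r_h}))$. Proposition~\ref{propquad} gives
\begin{equation}\label{Rbound}
\big\|[R(x_0+B)]_v\big\|_{L^m}\leq Cm^2\big(\|f-b\|_\vartheta+\omega_b(h)\big),\qquad m\ge2.
\end{equation}
By Propositions~\ref{proptransfer}(a) and~\ref{proplin},
\[
\|[X^f-X^h]_v\|_{L^m}\leq\|D\|_{L^{2m}}\|[R(X^h)]_v\|_{L^{2m}}\leq C_m\big(\|f-b\|_\vartheta+\omega_b(h)\big).
\]
Take $f=G_{1/k}b$ and let $k\to\infty$. Fatou's lemma and the lower semicontinuity of $[\cdot]_v$ give (a).

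For (b), note that $\vartheta(\tau_j)\|\Delta_jb\|_p\leq C\tau_j^\rho$, with an additional factor $\sqrt{\log(e/\tau_j)}$ if $a=1/2$. Since $0<\rho<\nu$, the resulting bounds on the terms of \eqref{omega} decay geometrically on both sides of the scale $\tau_j\asymp h$. Summing them gives (b).\qed

\section{Regularisation by the fBm and the discrete-time fBm}\label{secreg}

We keep the conventions of Section~\ref{secconv}.

\subsection{Besov estimates}

If $U$ is Gaussian with covariance $s\,\Id$ and any mean, H\"older's inequality gives
\begin{equation}\label{gauss}
\EE|F(U)|^2\leq Cs^{-d/p}\|F\|_p^2.
\end{equation}
Let $c_0=c_0(d)>0$ be small. For $\tau\in(0,1]$, a smooth function $f$, vector- or matrix-valued, is called a \emph{$(\tau,N)$-block} if
\begin{equation}\label{block}
\|\nabla^iG_tf\|_p+\tau^a\|\nabla^iG_tf\|_\infty\leq N\tau^{-iH}\exp(-c_0t\tau^{-2H}),\qquad i\in\{0,1,2\},\ t\in[0,1].
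\end{equation}

\begin{lemma}\label{lembesov}
\begin{enumerate}
\item[(i)] $\Delta_jf$ is a $(\tau_j,C\|\Delta_jf\|_p)$-block, and $\nabla\Delta_jf$ is a $(\tau_j,C\tau_j^{-H}\|\Delta_jf\|_p)$-block.
\item[(ii)] $\Delta_jb^h$ is a $\big(\tau_j\vee h,\,C(1\wedge\frac{\tau_j}h)\|\Delta_jb\|_p\big)$-block.
\item[(iii)] $\|\Delta_j(b-b^h)\|_p\leq C(1\wedge\frac h{\tau_j})^{HM}\|\Delta_jb\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from Bernstein's inequalities and from $\|G_t\Delta_jf\|_p\leq Ce^{-ct4^j}\|\Delta_jf\|_p$; see \cite[Lemmas 2.1 and 2.4]{BCD}. For $j=-1$ the latter bound is trivial because $t\leq1$.

If $\tau_j\geq h$, (ii) follows from (i). If $\tau_j<h$, the reverse Bernstein inequality gives, for every integer $k$,
\[
\|\Delta_jb^h\|_p\leq C(k)2^{-jk}\|\nabla^k\phi_h\|_1\|\Delta_jb\|_p\leq C(k)(\tau_j/h)^{Hk}\|\Delta_jb\|_p.
\]
A $(\tau_j,N)$-block is an $(h,(h/\tau_j)^{a+2H}N)$-block, so it suffices to take $k$ large.

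For (iii), use $\|f-\phi_h*f\|_p\leq C\min(\|f\|_p,h^{HM}\|\nabla^Mf\|_p)$, which follows from Taylor's formula.
\end{proof}

\subsection{Quadrature estimates: proof of Proposition \ref{propquad}}

We begin with positive functionals. The Gaussian weight below will be a normalised increment of $B$. Bounding it by its supremum would cost a logarithm.

\begin{lemma}\label{lemocc}
Let $0<h\leq\tau\leq1$ and $\theta\in[0,1]$. For $r\in[0,1]$, let the following deterministic objects depend measurably on $r$: a time $u(r)\in[(r-2\tau)_+,r]$, a real kernel $k_r$ with $\|k_r\|_{L^2(\R)}\leq1$, and a function $F_r$ with $\|F_r\|_p+\tau^a\sup|F_r|\leq N$. Set
\[
U_r=x_0+\EE^{u(r)}[\theta B_r+(1-\theta)B_{r_h}],\qquad\xi_r=\int k_r(s)\,dW_s.
\]
Then, for all $m\geq1$,
\[
\Big\|\int_0^1(1+|\xi_r|^2)|F_r(U_r)|^2\,dr\Big\|_{L^m}\leq Cm^2N^2\|w_\tau\|^2_{L^2(0,1)}.
\]
\end{lemma}

\begin{proof}
Let $\Theta=N^2\|w_\tau\|_{L^2(0,1)}^2$ and $0\leq t\leq r$. Suppose that $r-t\geq4\tau$. For $s\in[t,r-2\tau]$, the kernel of $U_r$ with respect to $dW_s$ is at least $(r-s)^{H-1/2}$. So each coordinate of $U_r$ has conditional variance at least $c(r-t)^{2H}$ given $\F_t$. Using \eqref{gauss} in this case, and the bound on $\sup|F_r|$ when $r-t<4\tau$, we get
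\[
\EE^t|F_r(U_r)|^2\leq CN^2w_\tau(r-t)^2.
\]
Expand the $n$-th power of $S=\int_0^1|F_r(U_r)|^2dr$ over ordered times and condition successively. This gives $\EE S^n\leq n!(C\Theta)^n$, hence $\|S\|_{L^m}\leq Cm\Theta$.

Write $U_r$ as a multiple of $\xi_r$ plus an independent Gaussian vector. Under the probability proportional to $e^{|\xi_r|^2/4}\,\PP$, the vector $U_r$ is therefore still Gaussian, with a covariance at least as large. As $\EE e^{|\xi_r|^2/4}\leq2^{d/2}$, we obtain
\[
\EE\big[e^{|\xi_r|^2/4}|F_r(U_r)|^2\big]\leq CN^2w_\tau(r)^2.
\]
Thus $S_l=\int_0^1\mathbf 1_{\{|\xi_r|^2\geq l\}}|F_r(U_r)|^2dr$ satisfies $\|S_l\|_{L^1}\leq Ce^{-l/4}\Theta$ and $\|S_l\|_{L^{2m}}\leq Cm\Theta$. By interpolation, $\|S_l\|_{L^m}\leq Cme^{-l/(8m)}\Theta$. The integral in the statement is at most $2\sum_{l\geq0}S_l$, and the result follows.
\end{proof}

\begin{lemma}\label{lemquad}
Let $f$ be a $(\tau,N)$-block and $m\geq2$. Then
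\begin{enumerate}
\item[(a)] $\big\|[\int_0^\cdot f(x_0+B_r)\,dr]_v\big\|_{L^m}\leq Cm^2N\vartheta(\tau)$;
\item[(b)] $\big\|[\int_0^\cdot f(x_0+B_r)-f(x_0+B_{r_h})\,dr]_v\big\|_{L^m}\leq Cm^2N\vartheta(\tau)(h/\tau)^{\frac12+H}$ for $h\leq\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply Lemma~\ref{lemmart} to the integrand $g$, and use the notations $\ell_k=2^{-k}$ and $Q(\ell)$ of that lemma. Put $\Theta=mN\|w_\tau\|_{L^2(0,1)}$.

If $\varsigma(\ell/4)\leq s\le1$, then \eqref{block} gives
\begin{equation}\label{Fbound}
\|\nabla^iG_sf\|_p+(\tau\vee\ell)^a\|\nabla^iG_sf\|_\infty\leq CN\tau^{-iH}e^{-c(\ell/\tau)^{2H}}.
\end{equation}
To bound $Q(\ell)$ we use Lemma~\ref{lemocc} at the scale $\tau\vee\ell$, together with \eqref{Fbound} and $w_{\tau\vee\ell}\leq w_\tau$. To bound $\|g\|_{L^2(0,1)}$ we use it at the scale $\tau$, with $u(r)=r$.

(a) Here $\EE^ug_r=G_{\varsigma(r-u)}f(x_0+\EE^uB_r)$. Therefore $\|\|g\|_{L^2(0,1)}\|_{L^m}\leq C\Theta$ and $Q(\ell)\leq C\Theta e^{-c(\ell/\tau)^{2H}}$. With $\ell_n\in[\tau,2\tau)$, Lemma~\ref{lemmart} gives the bound $Cm\Theta\tau^{1/2}$.

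(b) We have $g_r=\int_0^1\nabla f(x_0+\theta B_r+(1-\theta)B_{r_h})(B_r-B_{r_h})\,d\theta$. Taking $\xi_r=h^{-H}(B_r-B_{r_h})$ yields
\[
\big\|\|g\|_{L^2(0,1)}\big\|_{L^m}\leq C\Theta(h/\tau)^H.
\]
Now let $\ell\geq4h$ and $\ell/2\leq r-u\leq2\ell$, so that $r_h-u\geq\ell/4$. Set
\[
s_\theta=\theta\varsigma(r-u)+(1-\theta)\varsigma(r_h-u),\qquad U^\theta=x_0+\EE^u[\theta B_r+(1-\theta)B_{r_h}].
\]
Then
\[
\EE^ug_r=G_{s_1}f(U^1)-G_{s_0}f(U^0)=\int_0^1\Big(\frac{s_1-s_0}2\,\Delta G_{s_\theta}f(U^\theta)+\nabla G_{s_\theta}f(U^\theta)(U^1-U^0)\Big)d\theta.
\]
We have $s_1-s_0\leq Ch\ell^{2H-1}$. Moreover,
\[
U^1-U^0=c_H\int_{-\infty}^u\big((r-s)^{H-\frac12}-(r_h-s)^{H-\frac12}\big)dW_s
\]
has variance at most $Ch^2\int_{\ell/4}^\infty t^{2H-3}dt\leq Ch^2\ell^{2H-2}$. Hence
\[
Q(\ell)\leq C\Theta\,\frac h\ell\Big(\big(\tfrac\ell\tau\big)^{2H}+\big(\tfrac\ell\tau\big)^H\Big)e^{-c(\ell/\tau)^{2H}}\leq C\Theta\,h\,\ell^{H-1}\tau^{-H}.
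\]
Take the largest $n$ with $\ell_n\geq\min(4h,1)$. Then $\ell_n\le 8h$ and, since $H<1/2$, $\sum_{k=1}^n\ell_k^{H-1/2}\leq Ch^{H-1/2}$. Lemma~\ref{lemmart} gives the bound $Cm\Theta h^{1/2+H}\tau^{-H}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propquad}]
The first claim follows from Lemma~\ref{lembesov}(iii). The dyadic series of a smooth function converges uniformly, so \eqref{quad1} follows from Lemmas~\ref{lembesov}(i) and~\ref{lemquad}(a). In the same way, \eqref{quad2} follows from Lemmas~\ref{lembesov}(ii) and~\ref{lemquad}(b), because $(\tau_j/h)\vartheta(h)\leq\vartheta(\tau_j)$ when $\tau_j<h$.
\end{proof}

\subsection{Energy estimates}

For $\lambda\in(0,1/2)$ and a bounded measurable $g$ on $[0,1]$, define
\[
\|g\|^2_{\lambda,[s,t]}=\int_s^t\!\!\int_s^t\frac{g_u\cdot g_r}{|r-u|^{2\lambda}}\,du\,dr=c_\lambda\int_\R\big|\widehat{g\mathbf 1_{[s,t]}}(\zeta)\big|^2|\zeta|^{2\lambda-1}d\zeta,\qquad
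\cN_\lambda(g;s,t)=\sup_{t'\in[s,t]}\|g\|_{\lambda,[s,t']}.
\]
The quantity $\cN_\lambda(g;s,t)$ is a seminorm in $g$, is continuous and nondecreasing in $t$, and is subadditive over adjacent intervals. We need three classical facts.

First, the Hilbert transform is bounded on $L^2(|\zeta|^{2\lambda-1}d\zeta)$. Multiplication by the indicator of a half-line is therefore bounded for the norm above, which gives
\begin{equation}\label{N1}
\cN_\lambda(g;s,t)\leq C\|g\|_{\lambda,[s,t]}.
\end{equation}
Second, on subintervals of $[0,1]$ the $q$-variation is bounded by a constant times the Gagliardo seminorm of $W^{1/q,2}$ \cite{FV}. By Plancherel's theorem,
\begin{equation}\label{N2}
\Big[\int_0^\cdot g_r\,dr\Big]_{q,[s,t]}\leq C\cN_\eps(g;s,t).
\end{equation}
Third, let $(\mathcal Kg)_t=c'_H\int_0^t(t-s)^{-H-1/2}g_s\,ds$. For the right constant $c_H'$, Fubini's theorem and the Beta integral give
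\begin{equation}\label{N3}
c_H\int_0^t(t-s)^{H-\frac12}(\mathcal Kg)_s\,ds=\int_0^tg_s\,ds,\qquad\int_0^1|(\mathcal Kg)_t|^2dt\leq C\|g\|^2_{H,[0,1]}.
\end{equation}
For the inequality, extend $g$ by zero and integrate over $t\in(0,\infty)$.

A \emph{perturbed fBm} is a process $Y=x_0+\int_0^\cdot g_r\,dr+B$ whose drift $g$ is bounded and progressively measurable. No constant will depend on the bound on $g$. For a stopping time $\sigma$ and $\delta\in(0,1]$, we write
\[
Y^{[\sigma]}_t=x_0+\int_0^{t\wedge\sigma}g_r\,dr+B_t,\qquad\sigma^\delta=(\sigma+\delta)\wedge1.
\]

\begin{lemma}\label{lemenergy}
Let $Y$ be a perturbed fBm, $\sigma$ a stopping time, $Z=Y^{[\sigma]}$, and let $f\in\B_p^\beta$ be smooth. Then
\begin{align}
\EE^\sigma\cN_H(f(Z);\sigma,\sigma^\delta)^2&\leq C\|f\|_*^2\,\delta^{2\eps},\label{en1}\\
\EE^\sigma\cN_H(r\mapsto b^h(Z_{r_h});\sigma,\sigma^\delta)^2&\leq C\delta^{2\eps},\label{en2}\\
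\EE^\sigma\cN_\eps(\nabla f(Z);\sigma,\sigma^\delta)^2&\leq C\|f\|_*^2\,\delta^{2\eps}.\label{en3}
\end{align}
\end{lemma}

\begin{proof}
Let $F$ be a $(\tau,N)$-block. Consider the integrand $F(Z_r)$, or $F(Z_{r_h})$ with $h\leq\tau$. Condition on $\F_\sigma$ and take $\sigma$ as the origin of time. By \eqref{split}, the integrand becomes $g_r=F(y_r+V_{k(r)})$, where $y$ and $k$ are deterministic and $(r-\tau)_+\leq k(r)\leq r$. We claim that
\begin{equation}\label{decay}
\|\EE^ug_r\|_{L^2}\leq CNw_\tau(r)\,e^{-c((r-u)/\tau)^{2H}},\qquad0\leq u\leq r.
\end{equation}
For $r\leq2\tau$, this follows from $\|F\|_\infty\leq N\tau^{-a}$. For $r>2\tau$, put $k=k(r)\geq r/2$ and $s=\varsigma((k-u)_+)$. Then $\EE^ug_r=G_sF(y_r+\EE^uV_k)$, and $\EE^uV_k$ has covariance $(\varsigma(k)-s)\Id$. By Jensen's inequality and \eqref{gauss},
\[
\EE|\EE^ug_r|^2\leq G_{\varsigma(k)-s/2}\big(|G_{s/2}F|^2\big)(y_r)\leq Cr^{-2a}\|G_{s/2}F\|_p^2.
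\]
Since $s\geq\varsigma(r-u)-\varsigma(\tau)$, \eqref{decay} follows from \eqref{block}.

For $u\leq r$ we have $|\EE[g_u\cdot g_r]|\leq\|g_u\|_{L^2}\|\EE^ug_r\|_{L^2}$. Using \eqref{N1}, \eqref{decay} and Young's convolution inequality, we bound the second moment of $\cN_\lambda$ by
\[
CN^2\|w_\tau\|^2_{L^2(0,\delta)}\int_0^\infty t^{-2\lambda}e^{-c(t/\tau)^{2H}}dt=CN^2\tau^{1-2\lambda}\|w_\tau\|^2_{L^2(0,\delta)}.
\]
By \eqref{wbound}, the square root of this is at most $CN\tau^{-H\beta}\tau^{H-\lambda+2\eps}\delta^\eps$. Summing over the blocks of Lemma~\ref{lembesov}(i) gives \eqref{en1} and \eqref{en3}. For \eqref{en2}, use Lemma~\ref{lembesov}(ii) and $\sum_{\tau_j<h}(\tau_j/h)^{1+H\beta}\leq C$, which holds because $1+H\beta\geq\rho+1/2>0$.
\end{proof}

The next lemma turns conditional bounds in probability into moment bounds.

\begin{lemma}\label{lemcount}
Let $g$ be bounded and progressively measurable, let $\cN=\cN_\lambda(g;\cdot,\cdot)$ and $\Gamma>0$. Given a stopping time $\sigma_0$, define $\sigma_{i+1}=\inf\{t\geq\sigma_i:\cN(\sigma_i,t)\geq\Gamma\}\wedge1$.
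\begin{enumerate}
\item[(a)] Fix $\delta$. If $\PP^\sigma(\cN(\sigma,\sigma^\delta)\geq\Gamma)\leq1/2$ for all stopping times $\sigma$, then $\EE^\sigma\cN(\sigma,\sigma^\delta)\leq2\Gamma$ for all $\sigma$.
\item[(b)] Suppose that $\PP^\sigma(\cN(\sigma,\sigma^\delta)\geq\Gamma)\leq C_0\delta^\eps$ for all $\sigma$ and $\delta$. Let $\sigma_0=0$ and $\mathbf n=\min\{i:\sigma_i=1\}$. Then $\EE e^{K\mathbf n}\leq C(K,C_0,\eps)$ for every $K>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The event $\{\sigma_{i+1}<\sigma_i^\delta\}$ belongs to $\F_{\sigma_{i+1}}$ and is contained in $\{\cN(\sigma_i,\sigma_i^\delta)\geq\Gamma\}$.

(a) Take $\sigma_0=\sigma$. By subadditivity, $\cN(\sigma,\sigma^\delta)>k\Gamma$ forces $\sigma_k<\sigma^\delta$, hence $\sigma_{i+1}<\sigma_i^\delta$ for all $i<k$. This has conditional probability at most $2^{-k}$. Sum over $k\geq0$.

(b) For $\mu>0$ we have $\EE^{\sigma_i}[e^{-\mu(\sigma_{i+1}-\sigma_i)}\mathbf 1_{\{\sigma_{i+1}<1\}}]\leq C_0\delta^\eps+e^{-\mu\delta}$. Therefore
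\[
\PP(\mathbf n>k)\leq e^\mu\,\EE\big[e^{-\mu\sigma_k}\mathbf 1_{\{\sigma_k<1\}}\big]\leq e^\mu(C_0\delta^\eps+e^{-\mu\delta})^k.
\]
Choose $\delta$ small and then $\mu$ large.
\end{proof}

\subsection{Change of measure: proof of Proposition \ref{proptransfer}}

\begin{lemma}\label{lemgirsanov}
Let $Y$ be a perturbed fBm with drift $g$, let $\sigma$ be a stopping time and $L>0$. Put $\sigma'=\inf\{t\geq\sigma:\cN_H(g;\sigma,t)\geq L\}\wedge1$. For every Borel set $E$ of paths, which may depend measurably on $\sigma$,
\begin{equation}\label{gir1}
\PP^\sigma(Y^{[\sigma']}\in E)\leq e^{CL^2}\,\PP^\sigma(Y^{[\sigma]}\in E)^{\frac12}.
\end{equation}
In particular, for deterministic $E$,
\begin{equation}\label{gir2}
\PP(Y\in E)\leq e^{CL^2}\,\PP(x_0+B\in E)^{\frac12}+\PP(\cN_H(g;0,1)\geq L).
\end{equation}
\end{lemma}

\begin{proof}
The process $z=\mathcal K(g\mathbf 1_{[\sigma,\sigma']})$ is progressively measurable and vanishes before $\sigma$. By \eqref{N3}, $\int_0^1|z_t|^2dt\leq CL^2$. Let $\mathcal Z=\exp(-\int_0^1z\cdot dW-\frac12\int_0^1|z|^2dt)$. Under $\mathcal Z\,\PP$, the process $W+\int_0^\cdot z\,dt$ is an $(\F_t)$-Brownian motion on $[0,1]$, and it agrees with $W$ up to time $\sigma$. By \eqref{N3}, this shift of $W$ adds $Y^{[\sigma']}-Y^{[\sigma]}$ to $B$. In view of \eqref{split}, the conditional law of $Y^{[\sigma']}$ given $\F_\sigma$ under $\mathcal Z\,\PP$ is thus that of $Y^{[\sigma]}$ under $\PP$.

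By the Cauchy--Schwarz inequality,
\[
\PP^\sigma(Y^{[\sigma']}\in E)\leq(\EE^\sigma\mathcal Z^{-1})^{\frac12}\big(\EE^\sigma[\mathcal Z\mathbf 1_E(Y^{[\sigma']})]\big)^{\frac12},
\]
and $\EE^\sigma\mathcal Z^{-1}\leq e^{CL^2}$. This proves \eqref{gir1}. For \eqref{gir2}, take $\sigma=0$ and use Jensen's inequality.
\end{proof}

\begin{lemma}\label{lemapriori}
Let $Y\in\cY$ have drift $g$. Then $\PP^\sigma(\cN_H(g;\sigma,\sigma^\delta)\geq1)\leq C\delta^\eps$ for all stopping times $\sigma$ and all $\delta\in(0,1]$. The same holds for convex combinations of two elements of $\cY$.
\end{lemma}

\begin{proof}
We have $g=\mathsf g(Y)$, where $\mathsf g_r(y)$ is $f(y_r)$ or $b^h(y_{r_h})$. Define $\sigma'$ with $L=1$, and let $E=\{y:\cN_H(\mathsf g(y);\sigma,\sigma^\delta)\geq1\}$. If $Y\in E$, then $\sigma'\leq\sigma^\delta$ and $\cN_H(g;\sigma,\sigma')=1$. Since $Y=Y^{[\sigma']}$ on $[0,\sigma']$, this implies $Y^{[\sigma']}\in E$. By \eqref{en1} or \eqref{en2}, $\PP^\sigma(Y^{[\sigma]}\in E)\leq C\delta^{2\eps}$, so \eqref{gir1} gives the first claim. The second follows because $\cN_H$ is a seminorm in $g$.
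\end{proof}

\begin{proof}[Proof of Proposition \ref{proptransfer}]
(a) Let $g$ be the drift of $Y$. Apply Lemma~\ref{lemcount}(b) to $\cN_H(g;\cdot,\cdot)$ with threshold $1$, as Lemma~\ref{lemapriori} allows. Since $\cN_H(g;0,1)\leq\mathbf n$, we get $\PP(\cN_H(g;0,1)\geq L)\leq Ce^{-L}$. For $k\geq2$, Markov's inequality gives $\PP(\Phi(x_0+B)>e\Gamma k^2)\leq e^{-k}$. By \eqref{gir2},
\[
\PP(\Phi(Y)>e\Gamma k^2)\leq e^{CL^2-k/2}+Ce^{-L}.
\]
With $CL^2=k/4$, the right-hand side is at most $Ce^{-c\sqrt k}$. This bounds all moments of $\Phi(Y)/\Gamma$.

(b) Let $\Xi$ map a path $z$ to the solution $y$ of $y=z+\int_0^\cdot b^h(y_{r_h})\,dr$. Let $Y$ be the perturbed fBm with drift $-b^h(x_0+B_{r_h})$. Then $\Xi(Y)=x_0+B$ and $\Xi(x_0+B)=X^h$. Apply \eqref{gir2} to the set $\Xi^{-1}E$, and \eqref{en2} with $\sigma=0$ and $\delta=1$:
\[
\PP(x_0+B\in E)\leq e^{CL^2}\PP(X^h\in E)^{\frac12}+CL^{-2}.
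\]
Choose $L$ large and then $\eta'$ small.
\end{proof}

\subsection{The linearised equation: proof of Proposition \ref{proplin}}

We may assume $f\ne0$. Fix $\theta\in[0,1]$, let $Z=\theta Y+(1-\theta)Y'$, and define $\sigma'$ for $Z$ as in Lemma~\ref{lemgirsanov} with $L=1$. By Lemma~\ref{lemapriori}, $Z=Z^{[\sigma']}$ on $[0,\sigma^\delta]$ outside an event of conditional probability at most $C\delta^\eps$. Hence \eqref{gir1} and \eqref{en3} give
\[
\PP^\sigma\big(\cN_\eps(\nabla f(Z);\sigma,\sigma^\delta)\geq\Gamma\big)\leq C\delta^\eps+C\|f\|_*\delta^\eps/\Gamma.
\]
This is at most $1/2$ if $\delta$ is below a constant $\delta_0$ and $\Gamma=4C\|f\|_*\delta^\eps$. Apply Lemma~\ref{lemcount}(a) and integrate over $\theta$ to obtain
\begin{equation}\label{Abound}
\EE^\sigma\cN_\eps(\dot A;\sigma,\sigma^\delta)\leq C\|f\|_*\delta^\eps.
\end{equation}
By subadditivity, this extends to all $\delta\leq1$. Together with \eqref{N2}, it gives $\EE[A]_q\leq C\|f\|_*$.

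Now let $\|f\|_{\B_p^\beta}\leq\Lambda$, and let $\eta_0$ be the constant of Lemma~\ref{lemgronwall}. By \eqref{N2}, there is a constant $\Gamma$ such that $\cN_\eps(\dot A;s,t)\leq\Gamma$ implies $[A]_{q,[s,t]}\leq\eta_0$. By \eqref{Abound} and Markov's inequality, Lemma~\ref{lemcount}(b) applies with this $\Gamma$. Lemma~\ref{lemgronwall} then shows that $D=2^{\mathbf n+1}$ has the required properties.\qed

\section{Optimality of the rate}\label{seclower}

The quantities $e_n$ and $e_n^{\rm eq}$ do not involve the kernel $\phi$, so we take $\nu=1/2+H$. Let $j_h$ be the index with $\tau_{j_h+1}<h\leq\tau_{j_h}$, that is, $2^{j_h}h^H\in(\frac14,\frac12]$. For small $h$, the spectrum of $\Delta_{j_h}f$ lies in $\{\frac18\leq h^H|\zeta|\leq2\}$.

\subsection{A general lower bound}

\begin{proposition}\label{proplower}
There is $K=K(H,d)$ with the following property. Assume \eqref{H} with $p\geq2$ and $\|b\|_{\B_p^\beta}\leq\Lambda$, and let $c_1>0$. Let $1/h$ be an integer, $t_i=ih$ and $\cI\subset\{1,\dots,1/h-1\}$. Let $\cT\subset[0,1]$ be a finite set which contains all the $t_i$ and does not meet $(t_i,t_{i+1})$ for $i\in\cI$. Suppose that $b=b_1+b_2$, where
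\begin{itemize}
\item for each $i\in\cI$, $\supp b_1$ lies in the open ball of centre $x_0$ and radius $t_i^H/c_1$;
\item the distance between $\supp b_1$ and $\supp b_2$ exceeds $2Kh^H$;
\item for some positive $\omega\geq\omega_b(h)$,
\begin{equation}\label{lowhyp}
h^2\|\Delta_{j_h}b_1\|_2^2\sum_{i\in\cI}t_i^{-Hd}\geq c_1\omega^2.
\end{equation}
\end{itemize}
If $h\leq h_0$, then $\EE|X_1-\Psi(B|_\cT)|\geq c\,\omega$ for every Borel map $\Psi$. Here $c,h_0>0$ depend only on $c_1$ and the parameters of Section~\ref{secconv}.
\end{proposition}

\begin{proof}
Convolve $b,b_1,b_2$ with a smooth probability density of very small support. This preserves the support conditions, and \eqref{lowhyp} with $c_1/2$ in place of $c_1$. It increases neither $\|b\|_{\B_p^\beta}$ nor $\omega_b(h)$. By Proposition~\ref{propexist}, it changes $X_1$ by arbitrarily little in $L^1$. We may thus assume that $b,b_1,b_2$ are smooth.

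Let $R(y)$ be as in \eqref{erroreq} with $f=b$. By \eqref{Rbound} and Proposition~\ref{proptransfer}(a),
\begin{equation}\label{R4}
\|[R(x_0+B)]_v\|_{L^4}+\|[R(X^h)]_v\|_{L^4}\leq C\omega.
\end{equation}

\paragraph{Step 1: independent bumps in the noise.} Let $\chi\geq0$ be a nonzero smooth function with compact support in $(0,1)$, and set $\chi_i(t)=h^H\chi((t-t_i)/h)$. For $u=\sum_i\lambda_i\chi_i$, H\"older's inequality in Fourier variables gives
\[
\|\dot u\|^2_{H,[0,1]}\leq C\|u\|_{L^2(0,1)}^{1-2H}\|\dot u\|_{L^2(0,1)}^{1+2H}\leq C(\chi)\sum_i\lambda_i^2.
\]
By \eqref{N3}, $u_t=\EE[B_t^1\int_0^1\mathcal K\dot u\,dW^1]$. Multiplying $\chi$ by a small constant, we therefore get $\sum_i\mu(\chi_i)^2\leq\var\mu(B^1)$ for every finitely supported signed measure $\mu$. So the kernel $\EE[B^1_sB^1_t]-\sum_{i\in\cI}\chi_i(s)\chi_i(t)$ is nonnegative definite, and in law
\begin{equation}\label{bumps}
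B=\tilde B+\sum_{i\in\cI}\xi_i\chi_i,
\end{equation}
where the $\xi_i$ are independent standard Gaussian vectors, independent of the continuous Gaussian process $\tilde B$. Steps 2 and 3 concern only the law of $B$, and there we use \eqref{bumps}. Note that $\cG:=\sigma(B|_\cT)\subset\sigma(\tilde B)$. Given $\tilde B$, the increments $R^i=R_{t_{i+1}}(x_0+B)-R_{t_i}(x_0+B)$ are independent.

\paragraph{Step 2: variance on one cell.} We show that
\begin{equation}\label{onecell}
\EE\var(R^i\mid\tilde B)\geq c\,h^2t_i^{-Hd}\|\Delta_{j_h}b_1\|_2^2,\qquad i\in\cI.
\end{equation}
Let $\xi'$ be an independent copy of $\xi_i$. For $s\in[0,1]$, put $Z_s=h^{-H}(B_{t_i+hs}-B_{t_i})$ and $Z'_s=Z_s+(\xi'-\xi_i)\chi(s)$. Both are fBms, and $Z'$ is independent of $\xi_i$. The left-hand side of \eqref{onecell} equals $\frac12h^2\,\EE|\Phi_b(x_0+B_{t_i})|^2$, where
\[
\Phi_b(y)=\int_0^1b(y+h^HZ_s)-b(y+h^HZ'_s)\,ds.
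\]

Reversing time from $t_{i+1}$ shows that each coordinate of $B_{t_i}$ has conditional variance at least $\varsigma(t_i)$ given $Z$. Conditioning also on $\xi'-\xi_i$ loses at most a factor $2$. Indeed, in one coordinate, for $U$ independent of $\xi'$ and $\lambda\in\R$,
\[
\var(U+\lambda\xi_i-\lambda\xi')=\var(U+\lambda\xi_i)+\lambda^2\geq\tfrac12\var U.
\]
Given $(Z,Z')$, the vector $B_{t_i}$ is thus Gaussian with covariance $s\,\Id$, where $s\asymp t_i^{2H}$. Let
\[
O=\big\{\sup|Z|\leq K,\ \sup|Z'|\leq K,\ |\EE[B_{t_i}\mid Z,Z']|\leq Kt_i^H\big\},
\]
so that $\PP(O^c)\leq C(H,d)/K$. On $O$, the functions $\Phi_{b_1}$ and $\Phi_{b_2}$ have disjoint supports. Since $h\leq t_i$, the conditional density of $x_0+B_{t_i}$ is at least $ct_i^{-Hd}$ on the support of $\Phi_{b_1}$. By Plancherel's theorem,
\[
\EE|\Phi_b(x_0+B_{t_i})|^2\geq ct_i^{-Hd}\int_{\R^d}|\hat b_1(\zeta)|^2\,\EE\big[\mathbf 1_O|T(h^H\zeta)|^2\big]d\zeta,\qquad T(\eta)=\int_0^1e^{\mathrm i\eta\cdot Z_s}-e^{\mathrm i\eta\cdot Z'_s}\,ds.
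\]
Gaussian integration by parts gives $\EE[(\eta\cdot\xi_i)T(\eta)]=\mathrm i|\eta|^2\int_0^1\chi(s)e^{-|\eta|^2s^{2H}/2}ds$. Hence $\EE|T(\eta)|^2\geq c(H,d)$ for $\frac18\leq|\eta|\leq2$. As $|T|\leq2$, we can fix $K=K(H,d)$ so that inserting $\mathbf 1_O$ loses at most half of this bound. This proves \eqref{onecell}.

\paragraph{Step 3: anti-concentration.} Set
\[
\mathcal V=\EE\Big[\sum_i\var(R^i\mid\tilde B)\Bigm|\cG\Big]\leq\EE\big[|R_1(x_0+B)|^2\mid\cG\big].
\]
By \eqref{lowhyp}, \eqref{onecell} and \eqref{R4}, $\EE\mathcal V\geq c\omega^2$ and $\EE\mathcal V^2\leq C\omega^4$. The Paley--Zygmund and Markov inequalities give an event $\Omega_0\in\cG$, of probability at least a constant $c_2>0$, on which
\[
\mathcal V\geq c\omega^2,\qquad\EE\big[[R(x_0+B)]_v^4\mid\cG\big]\leq C\omega^4.
\]

For a matrix-valued path, write $\|J\|_{(q)}=\sup|J|+[J]_q$. Call $J$ \emph{$L$-good} if $\|J\|_{(q)}+\sup|J^{-1}|\leq L$. Let $\hat J$ be a $\cG$-measurable path which is constant on each $[t_i,t_{i+1})$, and let $S=\sum_i\hat J_{t_i}R^i$. On $\Omega_0\cap\{\hat J\text{ is $L$-good}\}$, conditional independence gives $\var(S\mid\cG)\geq L^{-2}\mathcal V$, and Young's inequality \eqref{young} gives $\EE[|S|^4\mid\cG]\leq CL^4\omega^4$. Apply the Paley--Zygmund inequality to $|S-S'|^2$, where $S'$ is a conditionally independent copy of $S$. By the triangle inequality, there is $c_L>0$ such that for every $\cG$-measurable $z$,
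\begin{equation}\label{anti}
\PP(|S-z|\geq c_L\omega\mid\cG)\geq c_L\qquad\text{on }\Omega_0\cap\{\hat J\text{ is $L$-good}\}.
\end{equation}

\paragraph{Step 4: reduction to a quadrature.} In this step, limits are taken as $h\to0$ and are uniform over the drifts under consideration. For a Lipschitz matrix-valued path $A$, let $J(A)$ solve $\dot J_r=-J_r\dot A_r$ with $J_1=\Id$. With $A=A(b;X,X^h)$, equation \eqref{erroreq} gives
\[
X_1-X_1^h=\int_0^1J_r(A)\,dR_r(X^h).
\]
We replace $J(A)$ by a function of the grid values. Let $b_{\leq k}=\sum_{j\leq k}\Delta_jb$ and, for a path $y$, set
\[
\hat A(y)=\int_0^\cdot\nabla b_{\leq k}(y_{r_h})\,dr,\qquad\hat J_r(y)=J_{r_h}(\hat A(y)),\qquad S(y)=\int_0^1\hat J_r(y)\,dR_r(y).
\]
Theorem~\ref{thmain}(a) and $\rho>H$ give $\EE\sup|X-X^h|\leq Ch^H$. Lemma~\ref{lembesov}(ii) and $H\gamma>H-1$ give $h\|b^h\|_\infty\leq Ch^H$, so $\EE|X_r^h-X^h_{r_h}|\leq Ch^H$. Also $\|b-b_{\leq k}\|_*\leq C\tau_k^\eps$. By Proposition~\ref{proplin},
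\[
\EE[A]_q\leq C,\qquad\EE[A-\hat A(X^h)]_q\leq C\tau_k^\eps+C(k)h^H.
\]
The path $J(\hat A(y))$ is $C(k)$-Lipschitz. Interpolating between the supremum and the $1$-variation gives $\|J(\hat A(y))-\hat J(y)\|_{(q)}\leq C(k)h^{1-1/q}$.

Let $k=k(h)$ tend to infinity slowly enough that these errors vanish. By Remark~\ref{rkresolvent}, $\|J(A)-\hat J(X^h)\|_{(q)}\to0$ in probability. In view of \eqref{young} and \eqref{R4},
\begin{equation}\label{linearised}
\omega^{-1}\big(X_1-X_1^h-S(X^h)\big)\to0\quad\text{in probability}.
\end{equation}
The same remark shows that $\PP(\hat J(X^h)\text{ is not $L$-good})\to0$ as $L\to\infty$, uniformly in small $h$.

\paragraph{Step 5: conclusion.} By Proposition~\ref{proptransfer}(b), we can fix $L$ such that $\hat J(x_0+B)$ is $L$-good with probability at least $1-c_2/2$. Since $\cT$ contains the grid, \eqref{scheme} expresses $B|_\cT$ as a function of $X^h|_\cT$. So $\Psi(B|_\cT)-X_1^h=z(X^h|_\cT)$ for a Borel map $z$. Let
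\[
E=\{y:\ |S(y)-z(y|_\cT)|\geq c_L\omega\}.
\]
By \eqref{anti}, $\PP(x_0+B\in E)\geq c_Lc_2/2$. A second use of Proposition~\ref{proptransfer}(b) gives $\PP(X^h\in E)\geq c_3$ for a constant $c_3>0$. By \eqref{linearised}, $\PP(|X_1-\Psi(B|_\cT)|\geq c_L\omega/2)\geq c_3/2$ when $h$ is small.
\end{proof}

Here is the form needed for arbitrary sampling points. Let $b$ satisfy \eqref{H} and have compact support, and set $\alpha_j=\tau_j^{1/2}\|\Delta_jb\|_2$. Given $s_1,\dots,s_n$, take $h=1/(4n)$ and add the grid to these points to form $\cT$. At least $n$ of the $2n$ open cells in $[1/2,1]$ contain no $s_l$; let $\cI$ index them. With $b_1=b$ and $b_2=0$, the left-hand side of \eqref{lowhyp} is at least $c\alpha_{j_h}^2$. Hence, for every $C_1$, there is $c>0$ such that for all large $n$,
\begin{equation}\label{criterion}
\omega_b(h)\leq C_1\alpha_{j_h}\quad\Longrightarrow\quad e_n\geq c\,\alpha_{j_h},\qquad\text{where }h=\frac1{4n}.
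\end{equation}

\subsection{Proof of Theorem \ref{thlower}}

\paragraph{The case $a<1/2$.} Under \eqref{nondeg}, $\omega_b(h)\leq Ch^\rho\leq C_1\alpha_{j_h}$ for small $h$. So \eqref{criterion} gives the bound in (b). It remains to exhibit drifts satisfying \eqref{nondeg}. Let $\kappa$ be smooth, compactly supported and equal to a nonzero constant vector near $0$.

For $p\geq2$, we have $\rho=1/2+H\beta$ with $\beta=\gamma+d/p$. Take
\[
b(y)=\kappa(y)\sum_{j\geq0}2^{-j\beta}\cos\big(\tfrac75\,2^jy_1\big).
\]
For $k\neq j$, the frequency $\frac752^j$ is at distance at least $c2^{j\vee k}$ from the spectrum of $\Delta_k$. Since $\hat\kappa$ decays rapidly, $\Delta_jb$ differs from the $j$-th term by $O(2^{-jl})$ in $L^2\cap L^\infty$, for every $l$. Thus $b\in\B_p^\beta$ and \eqref{nondeg} holds.

For $p<2$, we have $\rho=1/2+H(\gamma+d/2)$. Take $b=\kappa\cdot(1-\Delta)^{-(\gamma+d)/2}\delta_0$. Cutting off the Bessel kernel changes it by a Schwartz function. So $b\in\B_1^{\gamma+d}\hookrightarrow\B_p^{\gamma+d/p}$, and $\|\Delta_jb\|_2\asymp2^{-j(\gamma+d/2)}$ for large $j$.

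This proves (b), and also (a) when $a<1/2$.

\paragraph{The case $a\geq1/2$.} Now $Hd\geq1$ and $\rho=1+H\gamma$, which is also the value of \eqref{rho} for $p=2$. Let $\psi\neq0$ be smooth and supported in the unit ball, with vanishing moments up to an order $l>|\gamma+d|$. Fix $y_0$ with $|y_0|=2K+4$ and put
\[
b=\sum_{j\geq0}\psi_j,\qquad\psi_j(y)=2^{-j\gamma}\psi(2^jy-y_0).
\]
The smoothness and the vanishing moments of $\psi$ give $\|\Delta_k\psi_j\|_1\leq C2^{-j(\gamma+d)-l|j-k|}$. Hence $b\in\B_1^{\gamma+d}$, which embeds in both $\B_p^{\gamma+d/p}$ and $\B_2^{\gamma+d/2}$.

Apply Proposition~\ref{proplower} with $p=2$, $x_0=0$, $h=1/n$, $\cI=\{1,\dots,n-1\}$ and $b_1=\psi_{j_h}$. The support of $b_1$ lies within distance $4(|y_0|+1)h^H$ of $0$. Its distance to the support of $b-b_1$ is at least $2^{-j_h-1}(|y_0|-3)>2Kh^H$. Moreover $\|\Delta_j\psi_j\|_2=2^{-j(\gamma+d/2)}\|\Delta_0\psi\|_2$, and this is positive because $\hat\psi$ is analytic. The left-hand side of \eqref{lowhyp} is therefore at least $ch^{2\rho}\sum_{i<n}i^{-Hd}$.

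On the other hand, $\omega_b(h)^2\leq Ch^{2\rho}\sum_{i<n}i^{-Hd}$, both for $Hd=1$ and for $Hd>1$. Taking this upper bound as $\omega^2$ gives $e_n^{\rm eq}\geq cn^{-\rho}$ for large $n$.\qed

\subsection{Proof of Theorem \ref{thinverse}}

Here $p=2$ and $a<1/2$, so $\vartheta(\tau)\asymp\tau^{1/2}$. Theorem~\ref{thmain}(b) shows that (i) implies (ii). Since $X_1^{1/n}$ is a function of $(B_{i/n})_{i\le n}$, (ii) implies (iii).

Suppose that (i) fails, and set $\varrho=1/2+H\beta\in(H,\nu)$. Then $\alpha_j\tau_j^{-\varrho}$ is unbounded, while $\alpha_j\tau_j^{-H}\to0$ because $b\in\B_2^{\beta_0}$. Choose $k_0$ such that $\alpha_{k_0}\tau_{k_0}^{-\varrho}\geq\alpha_j\tau_j^{-\varrho}$ for all $j\leq k_0$. This record value can be taken arbitrarily large. Let $k\geq k_0$ maximise $\alpha_j\tau_j^{-H}$ over $j\geq k_0$. Since $\varrho>H$, we have $\alpha_k\tau_k^{-\varrho}\geq\alpha_{k_0}\tau_{k_0}^{-\varrho}$, and
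\[
\alpha_j\leq\alpha_k(\tau_j/\tau_k)^\varrho\quad\text{for }j\leq k,\qquad\alpha_j\leq\alpha_k(\tau_j/\tau_k)^H\quad\text{for }j\geq k.
\]
As $\tau_k/\tau_{k+1}>4$, there is $n$ such that $h=1/(4n)$ satisfies $j_h=k$. The last display gives $\omega_b(h)\leq C_1\alpha_k$, with $C_1$ independent of $k_0$. By \eqref{criterion}, $n^\varrho e_n\geq c\,\alpha_{k_0}\tau_{k_0}^{-\varrho}$ when $k_0$ is large. So (iii) fails.\qed

\section{Examples}\label{secex}

In this section the kernel satisfies $HM\geq1/2+H$.

\subsection{Skew fractional Brownian motion}
A finite measure belongs to $\B_1^0$, which corresponds to $p=1$ and $\gamma=-d$. Condition \eqref{H} reads $H<1/(d+2)$, and then $\rho=(1-Hd)/2$. For $b=\alpha\delta_0$ with $\alpha\in\R^d\setminus\{0\}$, we have $\|\Delta_jb\|_2=c2^{jd/2}$ for $j\ge0$, so \eqref{nondeg} holds. For every initial condition and every $m<\infty$, we conclude that
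\[
e_n\asymp\Big\|\sup_t|X_t-X_t^{1/n}|\Big\|_{L^m}\asymp n^{-\frac{1-Hd}2}\qquad\text{as }n\to\infty.
\]

\subsection{Integrable drifts}
Let $b\in L^p\hookrightarrow\B_p^0$ with $p\geq2$. Then \eqref{H} is exactly the subcriticality condition $Hd/p<1-H$ of \cite{BLMy}. The error of the scheme is $O(h^{1/2})$ if $p>2Hd$, $O((h\log(e/h))^{1/2})$ if $p=2Hd$, and $O(h^{1-Hd/p})$ if $p<2Hd$.

\subsection{Fractional Bessel processes}
Let $d=1$ and $b(y)=\kappa(y)|y|^{-\alpha}$, where $\alpha\in(0,1)$ and $\kappa$ is a smooth cut-off equal to $1$ near $0$. Then $b\in\B_1^{1-\alpha}$ and $\|\Delta_jb\|_2\asymp2^{j(\alpha-1/2)}$ for large $j$. For $H<\min(\frac12,\frac1{1+2\alpha})$, the exact order is $\frac12+H(\frac12-\alpha)$. In \cite{GHR}, the rate for this example is $\frac1{2+2\alpha}-\eps$, for $H<\frac1{2+2\alpha}$.

\appendix

\section{A martingale estimate in variation norm}

The proof of the next lemma uses the dyadic decomposition behind the stochastic sewing lemma \cite{Le20} and its shifted version \cite{Ger}, but keeps the square functions inside the $L^m$ norm.

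\begin{lemma}\label{lemmart}
Let $g$ be bounded and progressively measurable on $[0,1]$, and let $v>2$, $m\geq2$ and $\ell_k=2^{-k}$. Define
\[
Q(\ell)=\sup_u\Big\|\Big(\int_\ell^1|\EE^{u(r)}g_r|^2dr\Big)^{\frac12}\Big\|_{L^m},
\]
where $u$ runs over the nonnegative step functions on $[\ell,1]$ with $\ell/2\leq r-u(r)\leq2\ell$. Then, for every $n\geq0$,
\[
\Big\|\Big[\int_0^\cdot g_r\,dr\Big]_v\Big\|_{L^m}\leq C(v,d)\,m\Big(\ell_n^{\frac12}\big\|\|g\|_{L^2(0,1)}\big\|_{L^m}+\sum_{k=1}^n\ell_k^{\frac12}Q(\ell_k)\Big).
\]
\end{lemma}

\begin{proof}
Let $(\mathsf M_i)$ be a discrete martingale for a filtration $(\cG_i)$, with square function $\mathsf S$. The inequalities of L\'epingle \cite{Lep} and Davis give $\EE[\mathsf M]_v\leq C\,\EE\mathsf S$. Let $\mathsf V_i$ be the $v$-variation of $\mathsf M$ up to time $i$. Applying the previous bound conditionally, we get $\EE[\mathsf V_\infty-\mathsf V_{i-1}\mid\cG_i]\leq C\,\EE[\mathsf S\mid\cG_i]$ for all $i$. By Garsia's lemma \cite{Gar}, such a bound for an adapted increasing process implies
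\begin{equation}\label{lepingle}
\|[\mathsf M]_v\|_{L^m}\leq Cm\|\mathsf S\|_{L^m}.
\end{equation}

For $k\leq n$, put $u_k(r)=(\lfloor r/\ell_k\rfloor-1)_+\ell_k$ and $g^k_r=\EE^{u_k(r)}g_r$. Put also $g^{n+1}=g$ and $D^k=g^{k+1}-g^k$. Then $g=g^0+\sum_{k=0}^nD^k$, with $g_r^0=\EE^0g_r$.

Fix $k$ and let $I_i=[i\ell_k,(i+1)\ell_k)$. The variable $\int_{I_i}D_r^k\,dr$ is $\F_{(i+1)\ell_k}$-measurable. Since $u_k\leq u_{k+1}$, it is centred given $\F_{(i-1)_+\ell_k}$. The terms with $i$ even, and those with $i$ odd, thus form two sequences of martingale differences. Their square functions are at most
\[
\Big(\sum_i\Big(\int_{I_i}|D^k_r|\,dr\Big)^2\Big)^{\frac12}\leq\ell_k^{\frac12}\|D^k\|_{L^2(0,1)}.
\]
Every increment of $\int_0^\cdot D^k_r\,dr$ splits into an increment between grid points and at most two increments inside cells. The total contribution of the latter to the $v$-variation is at most twice the quantity just displayed. By \eqref{lepingle},
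\[
\Big\|\Big[\int_0^\cdot D_r^k\,dr\Big]_v\Big\|_{L^m}\leq Cm\,\ell_k^{\frac12}\big\|\|D^k\|_{L^2(0,1)}\big\|_{L^m}.
\]
For $k<n$, $D^k$ vanishes on $[0,\ell_k)$, and both $u_k$ and $u_{k+1}$ are allowed in the definition of $Q(\ell_k)$. The last norm is then at most $2Q(\ell_k)$. For $k=n$, it is at most $2\|\|g\|_{L^2(0,1)}\|_{L^m}+Q(\ell_n)$. Note that $Q(\ell_0)=0$.

Finally, split $\int_0^1|\EE^0g_r|\,dr$ over $[0,\ell_n)$ and the intervals $[\ell_k,2\ell_k)$, $1\leq k\leq n$, on which $u_k=0$. The Cauchy--Schwarz and Jensen inequalities bound its $L^m$ norm by the bracket in the statement.
\end{proof}

\section{A Gr\"onwall-type lemma}

Young's inequality \cite{You} states that, if $1/q_1+1/q_2>1$ and $y$ is Lipschitz, then
\begin{equation}\label{young}
\Big[\int_s^\cdot z_r\,dy_r\Big]_{q_1,[s,t]}\leq C\big(|z_s|+[z]_{q_2,[s,t]}\big)[y]_{q_1,[s,t]}.
\end{equation}

\begin{lemma}\label{lemgronwall}
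Let $1\le q\leq v$ with $1/q+1/v>1$. There is $\eta_0>0$ with the following property. Let $A,\cE,R$ be Lipschitz paths with $R_0=0$ and $\cE=\int_0^\cdot dA_r\,\cE_r+R$. If $[0,1]$ is the union of $n$ consecutive intervals $I$ with $[A]_{q,I}\leq\eta_0$, then $[\cE]_v\leq2^{n+1}[R]_v$.
\end{lemma}

\begin{proof}
Let $I=[s,t]$ be one of the intervals. For $\eta_0$ small, \eqref{young} gives $[\cE]_{v,I}\leq\frac12(|\cE_s|+[\cE]_{v,I})+[R]_v$, so $[\cE]_{v,I}\leq|\cE_s|+2[R]_v$. Let $S_i$ be the sum of $[\cE]_{v,I}$ over the first $i$ intervals. Then $S_0=0$ and $S_{i+1}\leq2S_i+2[R]_v$, whence $[\cE]_v\leq S_n\leq2^{n+1}[R]_v$.
\end{proof}

\begin{remark}\label{rkresolvent}
One can always take $n\leq1+([A]_q/\eta_0)^q$. For $q<2$, apply the lemma with $v=q$ to $J(A)-\Id$, to $J(A)^{-1}-\Id$ and to $J(A)-J(A')$, after reversing time and transposing where needed. This shows that, on sets where $[A]_q$ is bounded, $\|J(A)\|_{(q)}$ and $\|J(A)^{-1}\|_{(q)}$ are bounded and $\|J(A)-J(A')\|_{(q)}\leq C[A-A']_q$.
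\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Alt} R. Altmeyer. Approximation of occupation time functionals. arXiv:1706.03418.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BDG} O. Butkovsky, K. Dareiotis and M. Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181, 2021.
\bibitem{BLMa} O. Butkovsky, K. L\^e and T. Matsuda. Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts. arXiv:2611.16344.
\bibitem{BLMy} O. Butkovsky, K. L\^e and L. Mytnik. Stochastic equations with singular drift driven by fractional Brownian motion. arXiv:2302.11937.
\bibitem{CLL} T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41, 2013.
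\bibitem{CG} R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{DGL} K. Dareiotis, M. Gerencs\'er and K. L\^e. Quantifying a convergence theorem of Gy\"ongy and Krylov. arXiv:2101.12185.
\bibitem{EMY1} S. Ellinger, T. M\"uller-Gronbach and L. Yaroslavtseva. On optimal error rates for strong approximation of SDEs with a drift coefficient of fractional Sobolev regularity. arXiv:2402.13732.
\bibitem{EMY2} S. Ellinger, T. M\"uller-Gronbach and L. Yaroslavtseva. Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity using a Weierstra{\ss} scale. arXiv:2504.20728.
\bibitem{FV} P. Friz and N. Victoir. A variation embedding theorem and applications. \emph{J. Funct. Anal.} 239, 2006.
\bibitem{GG} L. Galeati and M. Gerencs\'er. Solution theory of fractional SDEs in complete subcritical regimes. arXiv:2207.03475.
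\bibitem{Gar} A. M. Garsia. \emph{Martingale Inequalities: Seminar Notes on Recent Progress}. Benjamin, 1973.
\bibitem{Ger} M. Gerencs\'er. Regularisation by regular noise. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 11, 2023.
\bibitem{GHR} L. Gouden\`ege, E. M. Haress and A. Richard. Numerical approximation of SDEs with fractional noise and distributional drift. arXiv:2302.11455.
\bibitem{HR} E. Hess-Childs and K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.
\bibitem{Le20} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{Le22} K. L\^e. Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736.
\bibitem{LL} K. L\^e and C. Ling. Taming singular stochastic differential equations: a numerical method. arXiv:2110.01343.
\bibitem{Lep} D. L\'epingle. La variation d'ordre $p$ des semi-martingales. \emph{Z. Wahrsch. Verw. Gebiete} 36, 1976.
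\bibitem{MY} T. M\"uller-Gronbach and L. Yaroslavtseva. Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise. arXiv:2010.00915.
\bibitem{SLWW} K. Song, C. Ling, H. Wang and S. Wang. Singular drifts and multiplicative fractional noise: Euler and Milstein schemes. arXiv:2612.21290.
\bibitem{You} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67, 1936.
\end{thebibliography}

\end{document}
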